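# The Lomonosov–Shulman theorem without fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lomonosov and Shulman proved that the adjoints of a commutative algebra of essentially real operators on a real Banach space have a common invariant subspace. We give a one-page proof that does not assume Lomonosov's inequality. It uses no fixed point theorem, partition of unity or Riesz projection. It also applies directly to algebras that are neither closed nor unital.

## 1. The theorem and its earlier proofs

For a bounded operator $T$ on a Banach space, let $\|T\|_e$ be its distance to the compact operators. An operator $T$ on a real Banach space is *essentially real* if

$$
\|I-\varepsilon T^2\|_e\le 1+o(\varepsilon)\qquad(\varepsilon\searrow 0). \tag{1}
$$

**Theorem** (Lomonosov–Shulman [11]). *Let $X$ be an infinite-dimensional real Banach space, and let $A$ be a commutative algebra of essentially real operators on $X$. Then some closed subspace of $X^*$, other than $\{0\}$ and $X^*$, is invariant under $T^*$ for every $T\in A$.*

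The elementary finite-dimensional case is covered in Section 4.

### Previous work

Simonič [15] proved that an essentially selfadjoint operator on an infinite-dimensional real Hilbert space has an invariant subspace. Variational methods for Banach spaces were developed by Atzmon and Godefroy [1] and by Atzmon, Godefroy and Kalton [2].

The proof in [11] rests on Lomonosov's inequality [9, 10]. Versions of that inequality were proved by Brown [4], Chevreau–Li–Pearcy [5] and Lindström–Schlüchtermann [8]. The exponentials in the last step of [11] were later replaced by squares, in [12] and by Godefroy [7]. My account of these last two works follows [13, §4].

The simplest complete proof I know is the revised one of 2022 [13]. It has four components.

- **(a)** The essentially real operators are shown to form a closed set, so that $A$ can be assumed closed.
- **(b)** A finite cover of a weak\* compact ball and a partition of unity give a nonlinear self-map of the ball. The Schauder–Tychonoff theorem then produces an eigenvector.
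- **(c)** Complexification, the punctured neighbourhood theorem and polynomial approximation of a Riesz projection produce a finite rank operator in the closed algebra.
- **(d)** The Bishop–Phelps theorem is applied twice.

Brown's proof of the inequality for commutative algebras on Hilbert space avoids (c), but it still needs all of (b); see [6, §4].

### What is new

The proof below keeps only the finite cover and (d). Everything else is replaced by one observation:

> If there is no invariant subspace, every operator of the algebra with essential norm less than 1 has powers tending to zero. By commutativity, long products of finitely many such operators also tend to zero. Hence these operators cannot keep a vector forever inside a closed ball that misses the origin.

This needs only the spectral radius formula and the Fredholm alternative. In particular, the proof no longer depends on Brouwer's theorem in any form. It also dispenses with the reduction to unital algebras made in [11, 13], which does not preserve hypothesis (1) in general (Remark 2).

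The iteration is modelled on Hilden's proof of Lomonosov's theorem for compact operators [14]. There the decay comes from one fixed quasinilpotent compact operator. Here no such operator is available, and the decay comes from the operators supplied by the cover. The covering estimate follows [4, 8], and the support point arguments follow [11, 13].

## 2. Tools

We use the Banach–Alaoglu theorem, the spectral radius formula and three more classical facts.

- **Compact adjoints.** The adjoint of a compact operator is compact, and it is weak\*-to-norm continuous on bounded sets.
- **Fredholm alternative.** If $W$ is invertible and $K$ is compact, then $W-K$ is either invertible or has a nonzero finite-dimensional kernel.
- **Bishop–Phelps theorem** [3]. If $C$ is a closed convex subset of a real Banach space $Y$, its support points are dense in its boundary. Here $z\in C$ is a *support point* if some nonzero $f\in Y^*$ attains its maximum over $C$ at $z$.

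We use the last fact in the following form.

**(BP)** *If $\dim Y\ge2$, every closed convex set $C\ne Y$ that contains a nonzero vector has a nonzero support point.*

Indeed, the connected set $Y\setminus\{0\}$ meets both $C$ and its complement. So $C$ has a nonzero boundary point, and there are support points arbitrarily close to it.

## 3. Proof of the theorem

Put

$$
Y=X^*,\qquad \mathcal A=\{T^*:T\in A\},\qquad \mathcal A_1=\mathcal A+\mathbb RI .
$$

For $U=T^*\in\mathcal A_1$, write $|U|=\|T\|_e$. This is a submultiplicative seminorm on the commutative algebra $\mathcal A_1$. Hence

$$
F=\{U\in\mathcal A_1:|U|\le1\}
$$

is convex, is closed under products, and contains $I$. If $|U|<c$, then

$$
U=R+K,\quad\text{where } \|R\|<c \text{ and } K \text{ is the adjoint of a compact operator.} \tag{2}
$$

Suppose, for a contradiction, that $\mathcal A$ has no nontrivial closed invariant subspace. Closures and density refer to the norm topology.

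**Step 1. If $U\in\mathcal A_1$ and $|U|<1$, then $\|U^n\|\to0$.**

Write $U=R+K$ as in (2), with $\|R\|<1$. Extend all operators to the complexification $Y\oplus iY$, normed so that operator norms are preserved.

If $\|U^n\|\not\to0$, the spectral radius formula gives a point $\lambda$ in the spectrum of $U$ with modulus at least $1$. Since $\lambda I-R$ is invertible, the Fredholm alternative shows that $\ker(\lambda I-U)$ is nonzero and finite-dimensional. By commutativity, this kernel is invariant under $\mathcal A$. The real parts of its vectors therefore form a nonzero finite-dimensional invariant subspace of $Y$, a contradiction.

**Step 2. There is a vector $y\neq0$ such that $Fy$ is not dense in $Y$.**

Suppose not. Fix $e\in Y$ with $\|e\|=2$, and let $S=\{y\in Y:\|y-e\|\le1\}$. This ball is weak\* compact, and all its vectors have norm at least $1$.

For each $y\in S$, the set $\frac15Fy$ is dense. So there is $U\in\mathcal A_1$ with $|U|<\frac14$ and $\|Uy-e\|<\frac14$. Write $U=R+K$ as in (2), with $\|R\|<\frac14$. The set

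$$
\{w\in S:\|K(w-y)\|<\tfrac14\}
$$

is a weak\* neighbourhood of $y$ in $S$. The operator $U$ maps it into $S$, because

$$
\|Uw-e\|\le\|Uy-e\|+\|R(w-y)\|+\|K(w-y)\|<\tfrac14+\tfrac12+\tfrac14=1 .
$$

Finitely many of these neighbourhoods cover $S$. Thus there are $U_1,\dots,U_m\in\mathcal A_1$, with $|U_i|<\frac14$, such that each point of $S$ is mapped into $S$ by some $U_i$.

Start at $e$ and apply this $n$ times. Since the $U_i$ commute, we obtain

$$
U_1^{k_1}\cdots U_m^{k_m}e\in S\qquad\text{for some } k_i\ge0 \text{ with } k_1+\dots+k_m=n .
$$

By Step 1, each of the $m$ sequences $(\|U_i^k\|)_{k\ge0}$ is bounded and tends to $0$. At least one exponent $k_i$ is at least $n/m$. So the displayed vectors tend to $0$ as $n\to\infty$, which is impossible in $S$.

**Step 3. There are nonzero $z\in Y$ and $f\in Y^*$ with $f(T^2z)\ge0$ for all $T\in\mathcal A$.**

Take $y$ from Step 2. The closed convex set $C=\overline{Fy}$ is proper, contains $y$, and is invariant under $F$. By (BP), some $f\ne0$ attains its maximum over $C$ at some $z\ne0$. Hence

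$$
f(Uz)\le f(z)\qquad(U\in F).
$$

Let $T\in\mathcal A$ and put $c_\varepsilon=\max\{1,|I-\varepsilon T^2|\}$. By (1), $c_\varepsilon=1+o(\varepsilon)$. Since $(I-\varepsilon T^2)/c_\varepsilon\in F$, we have

$$
f(z)-\varepsilon f(T^2z)\le c_\varepsilon f(z)=f(z)+o(\varepsilon).
$$

Therefore $f(T^2z)\ge0$.

**Step 4. The invariant subspace.**

Consider the closed convex set

$$
D=\{v\in Y: f(T^2v)\ge0\ \text{ for all }T\in\mathcal A\}.
$$

It contains $z\ne0$. To see that $D\ne Y$, choose a nonzero $T\in\mathcal A$; one exists, since otherwise every subspace would be invariant. The closure of its range is a nonzero invariant subspace, so $T$ has dense range. Then so does $T^2$, and $f\circ T^2$ takes a negative value.

If $T\in\mathcal A$ and $V\in\mathcal A_1$, then $TV\in\mathcal A$ and $T^2V^2=(TV)^2$. Hence $V^2D\subset D$ for all $V\in\mathcal A_1$.

By (BP), some $g\ne0$ attains its maximum over $D$ at some $v\ne0$. For every $U\in\mathcal A_1$, the polynomial

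$$
t\longmapsto g\big((I+tU)^2v\big)=g(v)+2t\,g(Uv)+t^2g(U^2v)
$$

therefore has a maximum at $t=0$. So $g(Uv)=0$.

The closed invariant subspace $\overline{\mathcal A_1v}$ thus contains $v\ne0$ and lies in $\ker g\ne Y$. This contradiction proves the theorem. ∎

## 4. Consequences and remarks

**Corollary** [11]. *A commutative algebra of essentially real operators on an infinite-dimensional reflexive real Banach space has a nontrivial closed invariant subspace. So does every commuting family of essentially selfadjoint operators on an infinite-dimensional real Hilbert space.*

*Proof.* For the first statement, take the annihilator in $X=X^{**}$ of the subspace given by the theorem.

For the second, products and real linear combinations of commuting selfadjoint elements of the Calkin algebra are selfadjoint. So every $T$ in the algebra generated by the family is a compact perturbation of a selfadjoint operator $B$. For small $\varepsilon>0$,

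$$
\|I-\varepsilon T^2\|_e\le\|I-\varepsilon B^2\|\le1,
$$

and the first statement applies. ∎

**Remark 1 (Hilbert space).** In a Hilbert space, (BP) does not require the Bishop–Phelps theorem. Choose $w\notin C$ so close to a nonzero boundary point that $\operatorname{dist}(w,C)<\|w\|$. The point $z\in C$ nearest to $w$ is nonzero, and $\langle\,\cdot\,,w-z\rangle$ attains its maximum over $C$ at $z$. Thus Simonič's theorem, and its extension to commuting families, need only the material of a first course in functional analysis.

**Remark 2 (the identity).** Adjoining the identity can destroy hypothesis (1). On real $\ell^2\oplus\ell^2$, let $N(x,y)=(y,0)$. All squares in the algebra $\mathbb RN$ vanish, so its elements are essentially real. However, the unit vectors $v_n=(e_n,-e_n)/\sqrt2$ tend weakly to $0$ and satisfy $\langle(I+2N)^2v_n,v_n\rangle=-1$. Therefore

$$
\|I-\varepsilon(I+2N)^2\|_e\ge1+\varepsilon .
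$$

The proof above uses (1) only for elements of $A$. Step 4 needs only that $\mathcal A$ is an ideal in $\mathcal A_1$.

**Remark 3 (finite dimensions).** Some restriction on dimension is implicit in [11]. The statement fails in dimension one, and it fails for the algebra generated by a quarter-turn of the plane. It holds for $3\le\dim X<\infty$: the commuting complexified adjoints have a common eigenvector $u+iv$, and the real span of $u$ and $v$ is an invariant subspace of dimension one or two.
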